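\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}{\noindent\textbf{Proof.} }{\hfill$\Box$\par\medskip}

\newcommand{\T}{\mathbb{T}}
\newcommand{\av}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\norm}[1]{\Vert #1\Vert}

\begin{document}
\title{A power saving for the universal commuting dilation constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the smallest number $C_d$ such that any $d$ contractions
are simultaneous compressions of commuting normal operators of norm at
most $C_d$. We show that Passer's estimate $C_d\leq\sqrt{2d}$ is not
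sharp up to an additive constant. In fact,
$C_d\leq\sqrt{2d}-d^{1/6}/43$ for every $d$. Thus $2d-C_d^2$ grows at
least like $d^{2/3}$, where the best published estimate is logarithmic.
We also obtain a larger saving for unitary matrices that commute up to
scalars.

\textbf{key words and phrases.} dilation constants, commuting normal
dilations, matrix cube, completely positive maps, anticommutation.
\end{abstract}

\section{Introduction}\label{intro}

Let $T=(T_1,\ldots,T_d)$ be a tuple of operators on a Hilbert space $H$.
A \emph{commuting normal dilation} of $T$ is a tuple $(N_1,\ldots,N_d)$
of commuting normal operators, on a Hilbert space containing $H$, such
that
$$T_j=P_HN_j|H,\qquad 1\leq j\leq d.$$
The operators $T_j$ need not commute, and nothing is required of their
products. The \emph{dilation constant} $c(T)$ is the infimum of
$\max_j\norm{N_j}$ over all such dilations. The \emph{universal
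commuting dilation constant} $C_d$ is the supremum of $c(T)$ over all
$d$-tuples of contractions.

Constants of this kind were studied by Helton, Klep, McCullough and
Schweighofer (\cite{HKMS}) and by Davidson, Dor-On, Shalit and Solel
(\cite{DDSS}). They measure the error in semidefinite relaxations of
inclusion problems, such as the complex matrix cube problem of
\cite{BNR}. They also describe how much noise makes a family of quantum
measurements compatible (see \cite{BN}).

For self-adjoint contractions, Passer, Shalit and Solel (\cite{PSS})
proved that the universal constant is exactly $\sqrt d$. For general
contractions it is an open problem to determine $C_d$. Combining
\cite{PSS} with a theorem of Passer (\cite{Pas}), one has
\begin{equation}\label{passer}
\sqrt d\leq C_d\leq\sqrt{2d}.
\end{equation}
Gerhold and Shalit (\cite{GS}) showed that $C_2>\sqrt2$, and a similar
improvement for $d=3$ appears in \cite{GPSS}. Both papers use unitaries
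that commute up to scalars.

Recently, Thompson improved the upper estimate in (\ref{passer}). He
proved (\cite[Theorem 3.8]{Th}) that
\begin{equation}\label{thompson}
C_d\leq\sqrt{2d-\log d+O(1)}.
\end{equation}
As far as we know, this is the best published upper bound for large $d$.
The difference between $\sqrt{2d}$ and the right hand side of
(\ref{thompson}) tends to zero. Thus (\ref{thompson}) leaves open
whether Passer's estimate is sharp up to an additive constant, or even
up to an error that tends to zero.

In Theorem~\ref{main} we answer this question in the negative. We prove
that, for every $d$,
\begin{equation}\label{ours}
C_d\leq\sqrt{2d}\,\Big(1-\frac{1}{60\,d^{1/3}}\Big).
\end{equation}
In particular, $\log d$ in (\ref{thompson}) can be replaced by
$d^{2/3}/16$. In Theorem~\ref{tori} we show that, for unitary matrices
that commute up to scalars, the dilation constant is at most
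$\sqrt{2d}\,(1-d^{-1/4}/100)$.

These results fall short of determining $C_d$. We prove no matching
lower bound and do not claim that the exponents are optimal. The
numerical constants have not been optimized, and (\ref{ours}) is meant
as an improvement for large $d$ only.

The proof rests on a conflict between two properties of a unitary tuple
$u$ for which $c(u)$ is close to $\sqrt{2d}$. On the one hand, most pairs
$u_i,u_j$ must nearly anticommute (Lemma~\ref{rigid}), so that their
squares nearly commute. On the other hand, the squares must be far from
the coordinate functions, in the sense that the first moments of a
positive operator valued probability measure on $\T^d$ can have only a
small correlation with them. In Proposition~\ref{key} we use the first
property to build a measure that violates the second.

Two of the ingredients are adapted from quantum information theory.
Deducing approximate anticommutation from near optimality is familiar
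from the study of XOR games (see, for example, \cite{Sl}). The measure is
obtained by a sequence of weak measurements, and we control the
accumulated disturbance by a form of Gao's quantum union bound
(\cite{G}, \cite{OV}).

Section~\ref{prel} fixes the notation and gives a dual description of
$C_d$. The estimate (\ref{ours}) is proved in Section~\ref{bound}, and
Section~\ref{ex} deals with two special classes of tuples.

\section{Preliminaries}\label{prel}

Our reference for completely positive maps is \cite{Pau}. We write
``u.c.p.'' for ``unital completely positive''. Integrals over the circle
$\T$, over $\T^d$ or over any compact group are taken with respect to
normalized Haar measure. The coordinate functions on $\T^d$ are denoted
by $z_1,\ldots,z_d$.

A tuple $T$ on $H$ has a commuting normal dilation with
$\max_j\norm{N_j}\leq c$ (where $c>0$) if and only if there is a u.c.p.
map $\Phi:C(\T^d)\rightarrow B(H)$ such that
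\begin{equation}\label{ucp}
T_j=c\,\Phi(z_j),\qquad 1\leq j\leq d.
\end{equation}
Indeed, given $\Phi$, Stinespring's theorem provides the dilation. Given
the dilation, we obtain $\Phi$ by taking Poisson extensions to the closed
polydisc, applying the functional calculus of $N/c$ and compressing to
$H$.

On the matrix algebra $M_n$ we use the inner product
$\langle X,Y\rangle=\tr(Y^*X)$, where $\tr$ is the usual (non normalized)
trace. The operator norm, the Hilbert--Schmidt norm and the trace norm
are written $\norm{\cdot}$, $\norm{\cdot}_2$ and $\norm{\cdot}_1$. We set
$[X,Y]=XY-YX$ and $\{X,Y\}=XY+YX$.

It is useful to treat matrices and their adjoints on an equal footing.
Let $E=\{\pm1,\ldots,\pm d\}$. For a tuple $(x_1,\ldots,x_d)$ of matrices
or scalars we put $x_{-j}=x_j^*$. Averages are written
$$\av_e=\frac1{2d}\sum_{e\in E},\qquad
\av'_{e,f}=\frac1{4d^2}\sum_{e,f\in E,\ |e|\neq|f|}.$$
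Note that $\av'_{e,f}$ has total mass less than $1$.

\begin{definition}\label{test}
A \emph{test system} is a triple $(b,u,\Omega)$ where
\begin{enumerate}
\item[(1)] $u=(u_1,\ldots,u_d)$ is a tuple of unitaries in $M_n$.
\item[(2)] $\Omega\in M_n$ is positive and invertible, and
$\norm{\Omega}_2=1$.
\item[(3)] $b=(b_1,\ldots,b_d)$ is a tuple in $M_n$ such that the
self-adjoint matrix
$$h(z)=\frac1{\sqrt{2d}}\sum_{e\in E}\bar z_e\,b_e$$
is a contraction for every $z\in\T^d$.
\end{enumerate}
The \emph{defect} of the system is
$\delta=1-\av_e\re\langle b_e\Omega,\Omega u_e\rangle$.
\end{definition}

The next lemma is a version of the usual duality between dilations and
linear matrix inequalities (compare \cite{HKMS} and \cite{DDSS}). We
include a proof of the form that we need.

\begin{lemma}\label{dual}
\begin{enumerate}
\item[(i)] $C_d$ is the supremum of $c(u)$ over all $d$-tuples $u$ of
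unitary matrices.
\item[(ii)] If $u$ is such a tuple and $0<c<c(u)$, then there is a test
system $(b,u,\Omega)$ whose defect satisfies $\sqrt{2d}\,(1-\delta)>c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ be larger than the supremum in (i). Every contraction in $M_n$ is
the upper left corner of a unitary in $M_{2n}$, so (\ref{ucp}) can be
solved for every tuple of contractive matrices. Now let $T$ be a tuple of
contractions on $H$. For each finite dimensional subspace $F\subseteq H$
we get a completely positive map $\Phi_F:C(\T^d)\rightarrow B(H)$ with
$\Phi_F(1)=P_F$ and $c\,\Phi_F(z_j)=P_FT_jP_F$. A cluster point of this
net, in the topology of pointwise weak operator convergence, is a u.c.p.
map satisfying (\ref{ucp}). This proves (i).

To prove (ii), note that the tuples $(\Phi(z_1),\ldots,\Phi(z_d))$, with
$\Phi:C(\T^d)\rightarrow M_n$ u.c.p., form a compact convex set that does
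not contain $u/c$. Hence there are $y_1,\ldots,y_d\in M_n$ such that, for
every such $\Phi$,
\begin{equation}\label{sep}
2\re\sum_{j=1}^d\tr(y_j^*u_j)>2c\re\sum_{j=1}^d\tr(y_j^*\Phi(z_j)).
\end{equation}
Write $Y(z)=\sum_{e\in E}\bar z_ey_e$. On the real space of continuous
functions $F:\T^d\rightarrow M_n$ with self-adjoint values, consider the
sublinear functional
$$q(F)=\inf\{\tr\rho:\ \rho=\rho^*,\ \rho\geq F(z)\ \text{for all }z\}.$$
By the Hahn--Banach theorem there is a linear functional $\Lambda\leq q$
with $\Lambda(Y)=q(Y)$. It is positive, since $q(F)\leq0$ when $F\leq0$.
It agrees with $\tr$ on constant functions, since $q$ does. Extend
$\Lambda$ complex linearly and define $\Phi$ by
$\tr(\Phi(f)X)=\Lambda(fX)$, for $f\in C(\T^d)$ and $X\in M_n$. Then
$\Phi$ is unital and positive. As its domain is commutative, it is u.c.p.

For this map the right hand side of (\ref{sep}) equals $c\,q(Y)$. Thus
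there is a matrix $\rho$, with $\rho\geq Y(z)$ for all $z$, such that
\begin{equation}\label{rho}
\sum_{e\in E}\re\tr(u_e^*y_e)>c\tr\rho.
\end{equation}
Since $Y(-z)=-Y(z)$, we have $-\rho\leq Y(z)\leq\rho$ and $\rho\geq0$.
Adding a small multiple of $I$ to $\rho$, and then rescaling $\rho$ and
$y$, we may assume that $\rho$ is invertible and $\tr\rho=1$. Put
$\Omega=\rho^{1/2}$ and $b_j=\sqrt{2d}\,\Omega^{-1}y_j\Omega^{-1}$. This
is a test system, and the left hand side of (\ref{rho}) equals
$\sqrt{2d}\,(1-\delta)$.
\end{proof}

\section{The upper bound}\label{bound}

In view of Lemma~\ref{dual}, our task is to bound the defect of a test
system from below. Fix a test system $(b,u,\Omega)$, with defect
$\delta$, and write
$$R_e=b_e\Omega-\Omega u_e,\qquad r=\av_e\norm{R_e}_2^2,\qquad
\sigma=1-\av_e\norm{b_e\Omega}_2^2 .$$
Integrating the inequality $h(z)^2\leq I$ over $\T^d$, we get
\begin{equation}\label{column}
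\av_e\,b_e^*b_e\leq I .
\end{equation}
Hence $\sigma\geq0$. Expanding the square in the definition of $r$ gives
\begin{equation}\label{sr}
\sigma+r=2\delta .
\end{equation}

We first show that, when the defect is small, the unitaries nearly
commute with $\Omega$ and nearly anticommute with each other. It is
important that the constants do not depend on $d$ or on $n$.

\begin{lemma}\label{rigid}
The following estimates hold.
\begin{enumerate}
\item[(i)] $\av_e\norm{[u_e,\Omega]}_2^2\leq4\delta$.
\item[(ii)] $\av'_{e,f}\norm{\Omega\{u_e,u_f\}}_2^2\leq36\delta$.
\item[(iii)] $\av'_{e,f}\norm{[u_f,\Omega u_e^2]}_2^2\leq324\delta$.
\item[(iv)] $\av_e\norm{\Omega b_e^2\Omega-\Omega^2u_e^2}_1\leq2\sqrt r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is a computation of Powers--St{\o}rmer type (\cite{PS}). Since
$R_{-e}^*=\Omega b_e-u_e\Omega$, we have
$$u_e\Omega^2-\Omega^2u_e=\Omega R_e-R_{-e}^*\Omega .$$
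Choose an orthonormal basis in which $\Omega$ is diagonal, with entries
$\omega_k>0$. Dividing the $(k,l)$ entry of this identity by
$\omega_k+\omega_l$, we get
$$[u_e,\Omega]_{kl}=
\frac{\omega_k(R_e)_{kl}-\omega_l(R_{-e}^*)_{kl}}{\omega_k+\omega_l}.$$
The modulus of the right hand side is at most the larger of
$|(R_e)_{kl}|$ and $|(R_{-e}^*)_{kl}|$. Therefore
$\norm{[u_e,\Omega]}_2^2\leq\norm{R_e}_2^2+\norm{R_{-e}}_2^2$, and the
average is at most $2r\leq4\delta$.

To prove (ii), use $0\leq I-h(z)^2\leq I$ to get
$$\int\norm{(I-h(z)^2)\Omega}_2^2\,dz\leq
\int\langle(I-h(z)^2)\Omega,\Omega\rangle\,dz=\sigma .$$
For $|e|\neq|f|$, the coefficient of $\bar z_e\bar z_f$ in $h(z)^2$ is
$\{b_e,b_f\}/2d$. Each such monomial corresponds to exactly two ordered
pairs $(e,f)$. Bessel's inequality therefore gives
\begin{equation}\label{bessel}
\av'_{e,f}\norm{\{b_e,b_f\}\Omega}_2^2\leq2\sigma .
\end{equation}
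Next, for all $e,f\in E$,
\begin{equation}\label{two}
b_eb_f\Omega-\Omega u_eu_f=b_eR_f+R_eu_f .
\end{equation}
By (\ref{column}), $\av_e\norm{b_eR_f}_2^2\leq\norm{R_f}_2^2$. Thus
$\av'_{e,f}\norm{b_eR_f}_2^2$ and $\av'_{e,f}\norm{R_eu_f}_2^2$ are both
at most $r$. Apply (\ref{two}) to $(e,f)$ and to $(f,e)$. Using
(\ref{bessel}), Minkowski's inequality and (\ref{sr}), we obtain
$$\big(\av'_{e,f}\norm{\Omega\{u_e,u_f\}}_2^2\big)^{1/2}\leq
\sqrt{2\sigma}+4\sqrt r\leq\sqrt{18}\,\sqrt{\sigma+r}=6\sqrt\delta .$$

For (iii), write $S=\{u_e,u_f\}$. Then $[u_f,u_e^2]=Su_e-u_eS$, and so
$$[u_f,\Omega u_e^2]=[u_f,\Omega]u_e^2+\Omega Su_e-u_e\Omega S
+[u_e,\Omega]S .$$
Since $\norm{S}\leq2$, it follows that
\begin{equation}\label{square}
\norm{[u_f,\Omega u_e^2]}_2\leq\norm{[u_f,\Omega]}_2
+2\norm{[u_e,\Omega]}_2+2\norm{\Omega\{u_e,u_f\}}_2 .
\end{equation}
By (i), (ii) and Minkowski's inequality, the square root of the average
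in (iii) is at most $(2+4+12)\sqrt\delta=18\sqrt\delta$.

Finally, (\ref{two}) with $f=e$ gives
$\Omega b_e^2\Omega-\Omega^2u_e^2=\Omega b_eR_e+\Omega R_eu_e$. The trace
norm of this matrix is at most
$(\norm{b_{-e}\Omega}_2+1)\norm{R_e}_2$. Part (iv) now follows from the
Cauchy--Schwarz inequality and (\ref{column}).
\end{proof}

The following lemma is a version, for positive contractions, of Gao's
union bound for projections (\cite{G}; see \cite{OV} for a short proof of
that bound). The point is that squared errors add up, with no factor
that depends on the number of operators.

\begin{lemma}\label{union}
Let $P_1,\ldots,P_m$ be positive contractions on a Hilbert space. Then,
for every vector $v$,
$$\norm{v}^2-\re\langle P_1\cdots P_mv,v\rangle\leq
2\sum_{i=1}^m\langle(I-P_i)v,v\rangle .$$
\end{lemma}

\begin{proof}
Write $\Delta$ for the left hand side and $s$ for the sum on the right.
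Put $v_0=v$ and $v_i=P_iv_{i-1}$. Taking adjoints and telescoping,
$$\Delta=\re\langle v-v_m,v\rangle=
\sum_i\re\langle(I-P_i)v_{i-1},v\rangle .$$
Since $I-P_i\leq I-P_i^2$, we have
$$\sum_i\langle(I-P_i)v_{i-1},v_{i-1}\rangle\leq
\norm{v}^2-\norm{v_m}^2=2\Delta-\norm{v-v_m}^2\leq2\Delta .$$
The Cauchy--Schwarz inequality, for the positive operators $I-P_i$, now
gives $\Delta\leq\sqrt{2\Delta s}$. Hence $\Delta\leq2s$.
\end{proof}

We now construct the positive operator valued measure mentioned in the
introduction.

\begin{lemma}\label{povm}
Let $x_1,\ldots,x_d$ be unitaries in $M_n$ and let
$p_1,\ldots,p_d\in[0,\frac12]$. Let $\epsilon_1,\ldots,\epsilon_d$ be
independent random variables, where $\epsilon_i$ takes each of the values
$\pm1$ with probability $p_i/2$ and is $0$ otherwise. Write $\mathbf M$
for expectation with respect to them, and set
$g_j=x_1^{\epsilon_1}\cdots x_{j-1}^{\epsilon_{j-1}}$ (with $g_1=I$).
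\begin{enumerate}
\item[(i)] There is a continuous function $G:\T^d\rightarrow M_n$, with
$G\geq0$ and $\int G=I$, such that, for $e\in E$ and $j=|e|$,
$$\int\zeta_e\,G(\zeta)\,d\zeta=
\sqrt{2p_j(1-p_j)}\ \mathbf M(g_jx_eg_j^*).$$
\item[(ii)] For every $v\in M_n$ and every $j$,
$$\mathbf M\norm{v-g_jvg_j^*}_2^2\leq
2\sum_{i<j}p_i\norm{[x_i,v]}_2^2 .$$
\end{enumerate}
\end{lemma}

\begin{proof}
For $\zeta\in\T^d$ define self-adjoint matrices
$$K_i=\sqrt{1-p_i}\,I+\sqrt{p_i/2}\,(\bar\zeta_ix_i+\zeta_ix_i^*)$$
and put $G(\zeta)=K_1\cdots K_dK_d\cdots K_1$. Clearly $G\geq0$. For
$X\in M_n$,
$$\Psi_i(X):=\int K_iXK_i\,d\zeta_i=
(1-p_i)X+\frac{p_i}2(x_iXx_i^*+x_i^*Xx_i).$$
In particular, $\Psi_i(I)=I$ and
$\Psi_1\cdots\Psi_{j-1}(X)=\mathbf M(g_jXg_j^*)$. Also, for $j=|e|$,
$$\int\zeta_eK_j^2\,d\zeta_j=\sqrt{2p_j(1-p_j)}\,x_e .$$
Integrating successively in $\zeta_d,\zeta_{d-1},\ldots,\zeta_1$, we
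obtain (i).

As an operator on the Hilbert space $M_n$, $\Psi_i$ is self-adjoint and
its spectrum lies in $[1-2p_i,1]$. Thus it is a positive contraction.
Moreover,
$$\langle v-\Psi_i(v),v\rangle=\frac{p_i}2\norm{[x_i,v]}_2^2$$
and
$$\mathbf M\norm{v-g_jvg_j^*}_2^2=
2\big(\norm{v}_2^2-\re\langle\Psi_1\cdots\Psi_{j-1}(v),v\rangle\big).$$
Part (ii) follows from Lemma~\ref{union}.
\end{proof}

For a subset $J\subseteq\{1,\ldots,d\}$, write $1_J$ for its indicator
function and set
$$\Gamma_J=\av'_{e,f}\,1_J(|e|)\,1_J(|f|)
\big(\norm{[u_f,\Omega u_e^2]}_2^2+\norm{[u_f,\Omega]}_2^2\big).$$

\begin{proposition}\label{key}
For every test system, every $J\subseteq\{1,\ldots,d\}$ and every
$0<p\leq\frac12$,
\begin{equation}\label{keyineq}
\sigma\geq\sqrt{2p(1-p)}\,
\Big(\frac{|J|}d-2\sqrt r-8pd\,\Gamma_J\Big).
\end{equation}
\end{proposition}

\begin{proof}
Fix $\zeta\in\T^d$ and average the inequality $h(z)^2\leq I$ over the
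$2^d$ points $z$ that satisfy $z_j^2=\zeta_j$ for all $j$. The terms
$\bar z_e\bar z_fb_eb_f$ with $|e|\neq|f|$ cancel, and we are left with
\begin{equation}\label{signs}
\av_e\,b_e^*b_e+\av_e\,\bar\zeta_e\,b_e^2\leq I .
\end{equation}
Apply Lemma~\ref{povm} with $x_j=u_j^2$ and $p_j=p\,1_J(j)$. Multiply
(\ref{signs}) by $\Omega$ on both sides, take the trace against the
positive matrix $G(\zeta)$ and integrate. This gives
\begin{equation}\label{pair}
\sigma\geq\sqrt{2p(1-p)}\ \av_e\,1_J(|e|)\,
\mathbf M\re\tr\big(g_{|e|}x_e^*g_{|e|}^*\,\Omega b_e^2\Omega\big).
\end{equation}

Now fix $e$ with $|e|\in J$ and write $g=g_{|e|}$. Replacing
$\Omega b_e^2\Omega$ by $\Omega^2x_e$ changes the trace in (\ref{pair})
by at most $\norm{\Omega b_e^2\Omega-\Omega^2u_e^2}_1$. By
Lemma~\ref{rigid}(iv), these errors contribute at most $2\sqrt r$ to the
average.

Since $\Omega x_e$ and $\Omega gx_eg^*$ are unit vectors in $M_n$,
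$$\re\tr(gx_e^*g^*\Omega^2x_e)=
1-\tfrac12\norm{\Omega x_e-\Omega gx_eg^*}_2^2 .$$
We also have
$$\Omega x_e-\Omega gx_eg^*=
\big(\Omega x_e-g\,\Omega x_e\,g^*\big)
-\big(\Omega-g\Omega g^*\big)gx_eg^* ,$$
and therefore
$$\re\tr(gx_e^*g^*\Omega^2x_e)\geq
1-\norm{\Omega x_e-g\,\Omega x_e\,g^*}_2^2
-\norm{\Omega-g\Omega g^*}_2^2 .$$
Apply Lemma~\ref{povm}(ii) to $v=\Omega x_e$ and to $v=\Omega$, and use
$\norm{[u_i^2,v]}_2\leq2\norm{[u_i,v]}_2$. We get
$$\mathbf M\re\tr(gx_e^*g^*\Omega^2x_e)\geq
1-8p\sum_{i\in J,\ i<|e|}
\big(\norm{[u_i,\Omega u_e^2]}_2^2+\norm{[u_i,\Omega]}_2^2\big).$$
Since $\norm{[u_i^*,v]}_2=\norm{[u_i,v]}_2$, the last sum is at most one
half of the corresponding sum over all $f\in E$ with $|f|\in J$ and
$|f|\neq|e|$. After multiplying by $1_J(|e|)$ and averaging over $e$, it
is therefore at most $d\,\Gamma_J$. Substituting in (\ref{pair}), we
obtain (\ref{keyineq}).
\end{proof}

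\begin{theorem}\label{main}
For every $d\geq1$,
$$C_d\leq\sqrt{2d}\,\Big(1-\frac1{60\,d^{1/3}}\Big).$$
In particular, $\sqrt{2d}-C_d\geq d^{1/6}/43$ and
$2d-C_d^2\geq d^{2/3}/16$.
\end{theorem}

\begin{proof}
By Lemma~\ref{dual}, it suffices to show that every test system has
$\delta>d^{-1/3}/60$. Suppose that $\delta\leq d^{-1/3}/60$ for some test
system. Take $J=\{1,\ldots,d\}$ and $p=d^{-2/3}/200$. Parts (i) and (iii)
of Lemma~\ref{rigid} give $\Gamma_J\leq328\,\delta$. Together with
(\ref{sr}), this shows that
$$8pd\,\Gamma_J\leq\frac{2624}{12000}<0.22,\qquad
2\sqrt r\leq\frac2{\sqrt{30}}<0.37 .$$
Also $\sqrt{2p(1-p)}\geq\sqrt{1.99\,p}>0.099\,d^{-1/3}$. By
Proposition~\ref{key},
$$\sigma>0.099\cdot0.41\,d^{-1/3}>0.04\,d^{-1/3}.$$
This contradicts $\sigma\leq2\delta\leq d^{-1/3}/30$ and proves the first
estimate. The other two follow from it, because $\sqrt2/60>1/43$ and
$\frac2{60}(2-\frac1{60})>\frac1{16}$.
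\end{proof}

As a consequence, we get a von Neumann type inequality for linear
pencils in contractions that need not commute.

\begin{corollary}\label{pencil}
Let $T_1,\ldots,T_d$ be contractions on a Hilbert space and let
$A_j,B_j$, $1\leq j\leq d$, be square matrices of the same size. Then
$$\Big\Vert\sum_j(A_j\otimes T_j+B_j\otimes T_j^*)\Big\Vert\leq
\Big(\sqrt{2d}-\frac{d^{1/6}}{43}\Big)
\max_{z\in\T^d}\Big\Vert\sum_j(z_jA_j+\bar z_jB_j)\Big\Vert .$$
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, the number $c=\sqrt{2d}-d^{1/6}/43$ is strictly
larger than $C_d$. Choose $\Phi$ as in (\ref{ucp}) and use the fact that
a u.c.p. map preserves adjoints and is completely contractive.
\end{proof}

\section{Examples}\label{ex}

\subsection{The self-adjoint case}

For self-adjoint contractions the analogue of Passer's estimate is
$\sqrt d$, and it is attained for every $d$ (\cite{PSS}). Thus
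Theorem~\ref{main} has no counterpart in that case, and it is instructive
to see where the proof breaks down.

The torus is now replaced by $\{\pm1\}^d$ and $h(z)$ by
$d^{-1/2}\sum_jz_jb_j$, with each $b_j$ self-adjoint. If $b_j=u_j$ are
pairwise anticommuting self-adjoint unitaries in $M_n$ and
$\Omega=n^{-1/2}I$, then $h(z)^2=I$ for all $z$ and the defect is zero.
The squares $u_j^2$ commute, but this causes no conflict. Since
$z_j^2=1$, the terms $b_j^2$ are already part of the mean of $h(z)^2$. On
the torus they are separate Fourier coefficients, and they produce the
second term in (\ref{signs}).

\subsection{The case $u_iu_j=q_{i,j}u_ju_i$}

Now suppose that $u_1,\ldots,u_d$ are unitary matrices and that there are
scalars $q_{i,j}\in\T$ with
\begin{equation}\label{qcomm}
u_iu_j=q_{i,j}u_ju_i,\qquad 1\leq i,j\leq d.
\end{equation}
These are the finite dimensional representations of the noncommutative
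tori considered in \cite{GS} and \cite{GPSS}. For such tuples the right
hand side of (\ref{bessel}) can be made quadratic in $\sigma$.

We shall use Weissler's theorem (\cite{W}) that convolution with the
Poisson kernel of radius $1/\sqrt3$ is a contraction from $L^2(\T)$ to
$L^4(\T)$. Applied in each variable, it shows that
\begin{equation}\label{hyper}
\norm{P}_{L^4}\leq3\norm{P}_{L^2}
\end{equation}
for every scalar trigonometric polynomial $P$ on $\T^d$ whose frequencies
$m$ all satisfy $\sum_j|m_j|=2$.

\begin{theorem}\label{tori}
If the unitary matrices $u_1,\ldots,u_d$ satisfy (\ref{qcomm}), then
$$c(u)\leq\sqrt{2d}\,\Big(1-\frac1{100\,d^{1/4}}\Big).$$
\end{theorem}

\begin{proof}
Since dilations can be added by direct sums, we may assume that $u$ is
irreducible. Suppose that the estimate fails. Then Lemma~\ref{dual} gives
a test system $(b,u,\Omega)$ with $\delta\leq d^{-1/4}/100$.

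We first average this system. Let $\mathcal G$ be the closed subgroup of
the unitary group generated by $u_1,\ldots,u_d$. For $w\in\mathcal G$
there is a point $\chi(w)\in\T^d$ with $wu_jw^*=\chi_j(w)u_j$. By
irreducibility, $\int wXw^*\,dw=n^{-1}(\tr X)I$ for $X\in M_n$. Hence
$$b_j':=n\int\overline{\chi_j(w)}\,w\,\Omega b_j\Omega\,w^*\,dw
=\beta_ju_j,\qquad\text{where }\ \beta_j=\tr(u_j^*\Omega b_j\Omega).$$
The function $h'$ associated with $b'$ satisfies
$$\pm h'(z)=\pm n\int w\,\Omega\,h(z\chi(w))\,\Omega\,w^*\,dw
\leq n\int w\Omega^2w^*\,dw=I .$$
Thus $(b',u,n^{-1/2}I)$ is a test system with the same defect. So we may
assume that $b_j=\beta_ju_j$ and $\Omega=n^{-1/2}I$. Then
$r=\av_e|\beta_e-1|^2$, and the set $J=\{j:|\beta_j|\geq\frac12\}$
satisfies $|J|/d\geq1-4r$.

Put $B(z)=h(z)^2-(1-\sigma)I$ and write
$\norm{B}_{L^s}^s=\int n^{-1}\tr|B(z)|^s\,dz$. The function $B$ has mean
zero and $B(z)\leq\sigma I$. Therefore $\norm{B}_{L^1}\leq2\sigma$.

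By (\ref{qcomm}), every Fourier coefficient $\hat B(m)$ is a scalar
multiple of a unitary, and it vanishes unless $\sum_j|m_j|=2$. Let
$P(z)=\sum_m\norm{\hat B(m)}z^m$. This function is real valued and
$\norm{P}_{L^2}=\norm{B}_{L^2}$. Expanding the fourth powers, we see that
$\norm{B}_{L^4}\leq\norm{P}_{L^4}$. By (\ref{hyper}),
$\norm{B}_{L^4}\leq3\norm{B}_{L^2}$. H\"older's inequality
$\norm{B}_{L^2}^3\leq\norm{B}_{L^1}\norm{B}_{L^4}^2$ now gives
$\norm{B}_{L^2}\leq18\sigma$. As in the proof of (\ref{bessel}), it
follows that
$$\av'_{e,f}\norm{\{b_e,b_f\}\Omega}_2^2\leq2\norm{B}_{L^2}^2
\leq648\,\sigma^2 .$$
For $|e|,|f|\in J$, inequality (\ref{square}) shows that
$$\norm{[u_f,\Omega u_e^2]}_2\leq2\norm{\Omega\{u_e,u_f\}}_2
\leq8\norm{\{b_e,b_f\}\Omega}_2 .$$
Since $[u_f,\Omega]=0$, we get $\Gamma_J\leq41472\,\sigma^2$.

Finally, take $p=d^{-1/2}/500$. By (\ref{sr}), both $\sigma$ and $r$ are
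at most $0.02\,d^{-1/4}$. Hence
$$4r\leq0.08,\qquad2\sqrt r<0.29,\qquad8pd\,\Gamma_J<0.27,$$
while $\sqrt{2p(1-p)}>0.063\,d^{-1/4}$. Proposition~\ref{key} gives
$\sigma>0.063\cdot0.36\,d^{-1/4}>0.02\,d^{-1/4}$, a contradiction.
\end{proof}

\end{document}
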